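\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Kh}{\widehat{K}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
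\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The density criterion in types $C_p$ and $D_p$]
{A short proof of the density criterion for orbital measures
on symmetric spaces of type $C_p$ and $D_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graczyk and Sawyer determined when the convolution
$\delta_{e^X}^\natural\star\delta_{e^Y}^\natural$ of two orbital measures on
$\SO_0(p,p)/\SO(p)\times\SO(p)$ has a density. We give a short, self-contained
proof of their theorem, with no induction on the rank. A dimension count reduces
the existence of the density to two quadratic inequalities, and the exceptional
pairs of rank $4$ are the case of equality in the second one. The method also
covers $\SU(p,p)$ and $\Sp(p,p)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\ge2$. The symmetric space $G/K=\SO_0(p,p)/\SO(p)\times\SO(p)$ has a root
system of type $D_p$, while its complex and quaternionic analogues are of type
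$C_p$. An element $X$ of the Cartan subspace $\fa$ defines the orbital measure
$\delta_{e^X}^\natural=m_K\star\delta_{e^X}\star m_K$, where $m_K$ is the Haar
probability measure of $K$. We ask when
\begin{align*}
m_{X,Y}=\delta_{e^X}^\natural\star\delta_{e^Y}^\natural
\end{align*}
has a density with respect to the Haar measure of $G$. Every spherical function
satisfies $\phi(e^X)\,\phi(e^Y)=\int_G\phi\,dm_{X,Y}$, so this amounts to asking
when the product formula is given by a kernel.

Graczyk and Sawyer answered the question in type $A_n$ in \cite{GSA}, for the
noncompact Grassmannians of types $B_p$ and $BC_p$ in \cite{GSB}, and for the
present spaces in \cite{GS}. The proof in \cite{GS} is an induction on $p$. It
treats four families of configurations, refers to \cite{GSB} for the inductive
step when $X$ or $Y$ has several zero entries, and examines the ranks $p\le5$
separately. Two of these initial cases are settled by determinants of orders $16$
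and $25$. Gupta and Hare \cite{GH} extended the theorem to any number of factors
and to the other classical spaces of Cartan type III, also by induction on the
rank. For base cases they adapted a root-counting criterion of Wright \cite{Wr},
which comes from estimating the dimension of a set of critical points. Hare and
He \cite{HH} applied that criterion to the exceptional spaces.

Our starting point is Wright's idea. His criterion involves the root subsystems
of corank one, here $A_{m-1}\times D_{p-m}$. For $m<p$ we use instead the larger
subsystems $D_m\times D_{p-m}$. The count then depends only on multiplicities of
eigenvalues, and it is bounded by completing a square. For $m=p$ it is bounded by
means of $4ab\le(a+b)^2$. These two estimates apply to all ranks and all
configurations at once, so they replace both the induction and its base cases.

Section \ref{prelim} fixes the notation and recalls the eligible pairs
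(Definition \ref{elig}). The result to be proved is the following.

\medskip
\noindent{\bf Theorem A} (Graczyk and Sawyer \cite{GS}){\bf.}
{\it On $\SO_0(p,p)/\SO(p)\times\SO(p)$, the measure $m_{X,Y}$ is absolutely
continuous exactly when the pair $X$, $Y\in\fa$ is eligible.}
\medskip

Section \ref{tools} translates the problem into linear algebra and carries out
the dimension count. Necessity is proved in Section \ref{nec} and sufficiency in
Section \ref{suff}. Section \ref{app} deals with $\SU(p,p)$ and $\Sp(p,p)$. No
result of the papers cited above is assumed. Besides calculus and linear algebra,
we use only Sard's theorem, the fact that a nonzero analytic function on a
connected manifold vanishes on a null set, and the description of $\SO(4)$ by
quaternions.

\section{Preliminaries and definitions}\label{prelim}

In the Cartan decomposition $\fg=\fk\oplus\fp$, the space $\fp$ consists of the
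symmetric matrices
\begin{align*}
Z=\begin{bmatrix}0&B\\B^T&0\end{bmatrix},\qquad B\in\RR^{p\times p}.
\end{align*}
We call $Z^s=B$ the block of $Z$. The group $\Kh=\OO(p)\times\OO(p)$, whose
identity component is $K$, acts on $\fp$ by $k\cdot Z=kZk^{-1}$. If
$k=\diag[k_1,k_2]$ then $(k\cdot Z)^s=k_1Z^sk_2^T$. Two symmetric matrices commute
exactly when their product is symmetric. Hence, for $U$, $Z\in\fp$ with blocks
$B$, $C$,
\begin{align}\label{comm}
[U,Z]=0\iff BC^T\ \text{and}\ B^TC\ \text{are symmetric}.
\end{align}

The space $\fa$ consists of the $X\in\fp$ with a diagonal block
$\D_X=\diag[x_1,\dots,x_p]$. The positive roots are the forms $x_i\pm x_j$, $i<j$.
Write the elements of $\fk$ as $\diag[P+Q,P-Q]$ with $P$ and $Q$ skew-symmetric.
The bracket of such an element with $X$ has block
$(P\D_X-\D_XP)+(Q\D_X+\D_XQ)$. The first term is symmetric and the second is
skew-symmetric, so the Lie algebra $\fk_X$ of the stabilizer $\Kh_X$ of $X$ is
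given by
\begin{align}\label{stab}
(x_i-x_j)\,P_{ij}=0,\qquad (x_i+x_j)\,Q_{ij}=0\qquad\text{for all } i,j.
\end{align}
We use $P_{ij}$ and $Q_{ij}$, $i<j$, as coordinates on $\fk$ and label them by the
roots $x_i-x_j$ and $x_i+x_j$ respectively. If $(\kappa_\alpha)$ is the
corresponding basis of $\fk$, then $\fk_X$ is spanned by the $\kappa_\alpha$ with
$\alpha(X)=0$.

Let $\bs=(s_1,\dots,s_r)$ list the multiplicities of the distinct nonzero values
among $|x_1|,\dots,|x_p|$, and let $u$ be the number of zero entries $x_i$. We call
$[\bs;u]$ the {\em configuration} of $X$, and we put $\max\bs=0$ if $X=0$. The
configuration of $Y$ is always denoted by $[\bt;v]$. The matrix $X$ has the
eigenvalues $\pm x_1,\dots,\pm x_p$, so
\begin{align*}
\sigma_X=\max(s_1,\dots,s_r,2u)
\end{align*}
is the largest dimension of an eigenspace of $X$.

\begin{definition}\label{elig}
The pair $X$, $Y\in\fa$ is eligible if the following three conditions hold.
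\begin{itemize}
\item[(E1)] $\sigma_X+\sigma_Y\le2p$.
\item[(E2)] $\max\bs+\max\bt\le2p-2$.
\item[(E3)] If $p=4$ and the matrices $\D_X$, $\D_Y$ have, in either order, the
singular values $a,a,a,a$ and $b,b,c,c$ with $a>0$ and $b>c\ge0$, then
$\det\D_X\det\D_Y<0$.
\end{itemize}
\end{definition}

Since $\sigma_0=2p$, condition (E1) forces $X\ne0$ and $Y\ne0$.

\begin{remark}
This agrees with the definition in \cite{GS}. There, (E2) is required when
$u,v\le1$, and (E1) is required otherwise. In the first case
$\sigma_X,\sigma_Y\le p$, so (E1) is automatic. In the second case $\max\bs$ or
$\max\bt$ is at most $p-2$, so (E2) is automatic. Finally, \cite{GS} excludes, up
to the Weyl group, the pairs
\begin{align*}
\{\diag[a,a,a,\varepsilon a],\ \diag[b,b,c,\varepsilon c]\},\qquad
\varepsilon=\pm1,\quad ab\ne0,\quad |b|\ne|c|.
\end{align*}
These are the pairs violating (E3), because the Weyl orbit of $X$ is determined by
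the singular values and the determinant of $\D_X$.
\end{remark}

We say that $(X',Y')\in\fa\times\fa$ is {\em equivalent} to $(X,Y)$ if $\D_{X'}$
has the same singular values as $\D_X$, $\D_{Y'}$ has the same singular values as
$\D_Y$, and $\det\D_{X'}\det\D_{Y'}=\det\D_X\det\D_Y$. Equivalence classes are
finite, and eligibility depends only on the class.

\section{Basic tools and reductions}\label{tools}

Fix $X$, $Y\in\fa$. We call $k\in K$ {\em critical} if some nonzero $Z\in\fp$
commutes with both $X$ and $k\cdot Y$. The first lemma is the dual form of the
usual tangent space criterion (see \cite{Ra,AG,GS}).

\begin{lemma}\label{crit}
The measure $m_{X,Y}$ is absolutely continuous if and only if some $k\in K$ is not
critical.
\end{lemma}

\begin{proof}
The measure $m_{X,Y}$ is the image of the Haar measure of $K^3$ under the analytic
map $T(k',k,k'')=k'e^Xke^Yk''$. The image of $dT$ at $(k',k,k'')$ is
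\begin{align*}
k'e^X\,\bigl(\Ad(e^{-X})\fk+\fk+\Ad(e^{k\cdot Y})\fk\bigr)\,ke^Yk''.
\end{align*}
The invariant form $\tr(UV)$ is nondegenerate on $\fg$, and $\fk^\perp=\fp$. The
orthogonal complement of the sum in parentheses is therefore
$\Ad(e^{-X})\fp\cap\fp\cap\Ad(e^{k\cdot Y})\fp$. For $H$, $Z\in\fp$, the matrix
$e^HZe^{-H}$ is symmetric if and only if $Z$ commutes with $e^{2H}$, that is, with
$H$. Thus $dT$ is onto exactly when $k$ is not critical.

If every $k$ is critical, the image of $T$ is null by Sard's theorem. Otherwise, by
analyticity, $T$ is a submersion on an open set of full measure, and so the
preimage of every null set is null.
\end{proof}

For $1\le m\le p$ we define a subgroup $L_m\subset K$ and a set $R_m$ of positive
roots:
\begin{align*}
L_m&=\bigl(\SO(m)\times\SO(p-m)\bigr)^2,&
R_m&=\{x_i\pm x_j\colon i\le m<j\}\quad(m<p),\\
L_p&=\{\diag[A,A]\colon A\in\SO(p)\},&
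R_p&=\{x_i+x_j\colon i<j\}.
\end{align*}
Let $n_m(X)$ be the number of roots in $R_m$ which vanish at $X$. The Lie algebra
$\fl_m$ of $L_m$ is spanned by the $\kappa_\alpha$ with $\alpha\notin R_m$. Hence
\begin{align}\label{codim}
\dim\fk/\fl_m=|R_m|,\qquad \dim(\fl_m+\fk_X)/\fl_m=n_m(X).
\end{align}
The following is our variant of Wright's criterion.

\begin{prop}\label{count}
Suppose that $n_m(X')+n_m(Y')<|R_m|$ for $1\le m\le p$ and for every pair $(X',Y')$
equivalent to $(X,Y)$. Then $m_{X,Y}$ is absolutely continuous.
\end{prop}

\begin{proof}
By Lemma \ref{crit}, it is enough to show that the critical $k$ form a null set.

{\bf Step 1.} Let $Z\in\fp$ be nonzero and commute with $X$ and $k\cdot Y$. Choose
$g\in\Kh$ such that $(g\cdot Z)^s=D=\diag[z_1,\dots,z_p]$ with
$z_1\ge\dots\ge z_p\ge0$, and let $m$ be the multiplicity of $z_1>0$. Let $B$ be the
block of $g\cdot X$ or of $gk\cdot Y$. By \eqref{comm}, $BD=DB^T$ and $B^TD=DB$. If
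$m=p$, this says that $B$ is symmetric. If $m<p$, then
\begin{align*}
BD^2=DB^TD=D^2B,
\end{align*}
so $B$ is block diagonal with blocks of sizes $m$ and $p-m$.

In both cases $B$ can be made diagonal by an element of $L_m$, using the spectral
theorem or the singular value decomposition. (Rotations suffice, since negative
diagonal entries are allowed.) We obtain $l_1$, $l_2\in L_m$ with
\begin{align*}
X'=l_1g\cdot X\in\fa,\qquad Y'=l_2gk\cdot Y\in\fa.
\end{align*}
The action of $K$ preserves the determinant of a block, and $g$ multiplies all such
determinants by the same sign. So $(X',Y')$ is equivalent to $(X,Y)$.

The elements of $\Kh$ carrying $X$ to $X'$ form a coset $\Kh_{X'}g_1$, and those
carrying $Y$ to $Y'$ form a coset $\Kh_{Y'}g_2$. We fix $g_1$ and $g_2$ once for
each pair $(X',Y')$. Then
\begin{align*}
k=(l_1g)^{-1}\,(l_1l_2^{-1})\,(l_2gk)\in g_1^{-1}\,\Kh_{X'}L_m\Kh_{Y'}\,g_2.
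\end{align*}
Thus finitely many sets of this form contain all the critical $k$.

{\bf Step 2.} The derivative of the product map
$\Kh_{X'}\times L_m\times\Kh_{Y'}\to\Kh$ at $(h,l,h')$ has image
$h\,(\fk_{X'}+\fl_m+\Ad(l)\fk_{Y'})\,lh'$. Since $\Ad(l)$ preserves $\fl_m$, it
follows from \eqref{codim} that the rank is at most
\begin{align*}
\dim\fl_m+n_m(X')+n_m(Y')<\dim\fl_m+|R_m|=\dim\fk.
\end{align*}
By Sard's theorem, $\Kh_{X'}L_m\Kh_{Y'}$ is null.
\end{proof}

\section{Necessity of the eligibility condition}\label{nec}

For (E1) and (E2), the arguments below are in substance those of \cite{GS}. For
(E3) we exhibit a commuting element directly.

\begin{prop}\label{necessary}
If one of the conditions {\rm(E1)}, {\rm(E2)}, {\rm(E3)} fails, then $m_{X,Y}$ is
not absolutely continuous.
\end{prop}

\begin{proof}
{\bf Failure of (E1).} Let $\lambda$ and $\mu$ be eigenvalues of $X$ and $Y$ of
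multiplicities $\sigma_X$ and $\sigma_Y$. For each $k\in K$, the corresponding
eigenspaces of $X$ and $k\cdot Y$ in $\RR^{2p}$ share a nonzero vector, so
$e^{\lambda+\mu}$ is a singular value of $e^Xe^{k\cdot Y}$. The analytic function
$g\mapsto\det(g^Tg-e^{2(\lambda+\mu)}I)$ therefore vanishes on $Ke^XKe^YK$. It does
not vanish identically on $\exp\fa$, so $Ke^XKe^YK$ is null.

In the other two cases we show that every $k\in K$ is critical, which is a property
symmetric in $X$ and $Y$. Lemma \ref{crit} then applies.

{\bf Failure of (E2).} We may assume that $\max\bs=p$ and $\max\bt\ge p-1$. Let
$E_{ij}$ be the matrix units. By \eqref{comm}, $X$ commutes with $\fa$, and also
with the element of block $E_{ij}\pm E_{ji}$ whenever $i<j$ and $x_i=\pm x_j$. The
same applies to $Y$. The dimensions of the centralizers of $X$ and $k\cdot Y$ in
$\fp$ thus add up to at least
\begin{align*}
p+\binom p2+p+\binom{p-1}2=p^2+1>\dim\fp,
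\end{align*}
and these centralizers share a nonzero element.

{\bf Failure of (E3).} Acting on $X$ and $k\cdot Y$ by one element of $\Kh$, we may
assume that their blocks are $aA$, with $A\in\OO(4)$, and $D=\diag[b,b,c,c]$. The
product of their determinants is nonnegative, so $\det A=1$ if $c>0$. If $c=0$, we
can arrange $\det A=1$ by changing the sign of the last row of both blocks.

Identify $\RR^4$ with the quaternions $\HH$ and put $M_{w,z}(\xi)=w\xi z$. Every
element of $\SO(4)$ has this form; let $A=M_{w_0,z_0}$. The matrix $D$ is a linear
combination of $M_{1,1}=I$ and $M_{i,i}=\diag[-1,-1,1,1]$. Choose nonzero
quaternions
\begin{align*}
\eta\perp 1,\,i,\,w_0\qquad\text{and}\qquad\zeta\perp 1,\,i,\,z_0,
\end{align*}
and let $C=M_{\eta,\zeta}\ne0$. Since $M_{w,z}^T=M_{\bar w,\bar z}$, we have
\begin{align*}
M_{w,z}\,C^T=M_{w\bar\eta,\,\bar\zeta z},\qquad
M_{w,z}^T\,C=M_{\bar w\eta,\,\zeta\bar z}.
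\end{align*}
If $(w,z)$ is $(1,1)$, $(i,i)$ or $(w_0,z_0)$, the four subscripts on the right are
purely imaginary, so both products are symmetric. By \eqref{comm}, the element of
$\fp$ with block $C$ commutes with those with blocks $aA$ and $D$.
\end{proof}

\section{Sufficiency of the eligibility condition}\label{suff}

Equivalence preserves eligibility. By Proposition \ref{count}, we therefore only
need to prove that every eligible pair satisfies
\begin{align}\label{goal}
n_m(X)+n_m(Y)<|R_m|
\end{align}
for $1\le m\le p$.

\subsection{Case $m<p$}

\begin{lemma}\label{small}
Assume {\rm(E1)}. Then \eqref{goal} holds for all $m<p$, unless $\max\bs=\max\bt=p$.
\end{lemma}

\begin{proof}
Put $q=p-m$, so that $|R_m|=2mq$. Let $a_\lambda$ and $b_\lambda$ be the
multiplicities of $\lambda$ in the lists $\pm x_1,\dots,\pm x_m$ and
$\pm x_{m+1},\dots,\pm x_p$. Then
\begin{align*}
\sum_\lambda a_\lambda=2m,\qquad\sum_\lambda b_\lambda=2q,\qquad
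\sum_\lambda a_\lambda b_\lambda=2n_m(X),\qquad a_\lambda+b_\lambda\le\sigma_X.
\end{align*}
The identity $(a+b)(q^2a+m^2b)-p^2ab=(qa-mb)^2$ gives
\begin{align*}
2p^2\,n_m(X)\le\sum_\lambda(a_\lambda+b_\lambda)(q^2a_\lambda+m^2b_\lambda)
\le\sigma_X\,(2mq^2+2qm^2)=p\,\sigma_X\,|R_m|.
\end{align*}
Adding the same bound for $Y$ and using (E1), we get
\begin{align*}
n_m(X)+n_m(Y)\le\frac{\sigma_X+\sigma_Y}{2p}\,|R_m|\le|R_m|.
\end{align*}
Suppose that equality holds throughout. Then $\sigma_X+\sigma_Y=2p$, every
eigenvalue of $X$ has multiplicity $\sigma_X$, and every eigenvalue of $Y$ has
multiplicity $\sigma_Y$. As $X$ and $Y$ are nonzero, $\sigma_X=s_1\le p$ and
$\sigma_Y=t_1\le p$. Hence $s_1=t_1=p$.
\end{proof}

The exception in Lemma \ref{small} is ruled out by (E2).

\subsection{Case $m=p$}

\begin{lemma}\label{large}
If $X$ and $Y$ are eligible, then \eqref{goal} holds for $m=p$.
\end{lemma}

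\begin{proof}
Write $s_i=s_i^++s_i^-$, where $s_i^+$ and $s_i^-$ count the positive and the
negative entries of $\D_X$ with the given absolute value. Put
$h_X=\max(s_1,\dots,s_r,2u-2)$. Since $\sum_is_i+u=p$,
\begin{align}\label{np}
4n_p(X)=4\sum_is_i^+s_i^-+4\binom u2\le\sum_is_i^2+u(2u-2)\le p\,h_X.
\end{align}
We have $h_X+h_Y\le2p-2$. Indeed, if $h_X=\max\bs$ and $h_Y=\max\bt$, this is (E2).
Otherwise, say, $h_X=2u-2\le\sigma_X-2$, and it follows from $h_Y\le\sigma_Y$ and
(E1). Consequently
\begin{align*}
n_p(X)+n_p(Y)\le\frac{p\,(2p-2)}4=|R_p|.
\end{align*}

Suppose that equality holds. Then $h_X+h_Y=2p-2$, and \eqref{np} is an equality for
both $X$ and $Y$. For $X$ this means that
\begin{align*}
s_i^+=s_i^-\ \text{ and }\ s_i=h_X\ \text{ for all } i,\qquad
u=0\ \text{ or }\ 2u-2=h_X.
\end{align*}
As $X\ne0$, the number $h_X=s_1$ is even and positive. So neither $u$ nor any $s_i$
equals $1$, and in particular $s_1\ne p-1$. The same holds for $Y$. Since
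$s_1+t_1=2p-2$, we may assume that $s_1=p$ and $t_1=p-2$. The two remaining entries
of $\D_Y$ give $t_2=2$ or $v=2$. In either case $h_Y=2$, and so $p=4$.

Up to order, the entries of $\D_X$ and $\D_Y$ are then $a,a,-a,-a$ and $b,-b,c,-c$,
with $a>0$ and $b>c\ge0$. Thus $\det\D_X\det\D_Y=a^4b^2c^2\ge0$, which contradicts
(E3).
\end{proof}

This completes the proof of Theorem A.

\section{Applications}\label{app}

The same count gives the criterion of \cite{GS} in type $C_p$.

\begin{theorem}
On the spaces $\SU(p,p)/\mathbf{S}(\UU(p)\times\UU(p))$ and
$\Sp(p,p)/\Sp(p)\times\Sp(p)$, the measure $m_{X,Y}$ is absolutely continuous
exactly when $\sigma_X+\sigma_Y\le2p$.
\end{theorem}

\begin{proof}
Let $\FF=\CC$ or $\HH$, and let $d=\dim_\RR\FF$. Blocks now have entries in $\FF$,
and $\fa$ is unchanged. We replace transposes by adjoints, the trace by its real
part, and the orthogonal and special orthogonal groups in $\Kh$ and $L_m$ by the
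unitary groups over $\FF$. Formulas \eqref{comm} and \eqref{stab}, Lemma \ref{crit}
and the necessity of (E1) keep their proofs, the determinant in the last of these
being taken over $\RR$. Each element of $\Kh$ acts on $\fp$ as some element of $K$
does. Assuming (E1), it is therefore enough to find a noncritical $k\in\Kh$.

Suppose first that $\max\bs$ and $\max\bt$ are not both $p$. The spectral theorem
and the singular value decomposition hold over $\FF$, with real diagonal entries
(see \cite{Zh} for $\HH$). So the proof of Proposition \ref{count} applies in $\Kh$,
with $X'$ and $Y'$ ranging over all signed permutations of $X$ and $Y$, once we
recompute the two dimensions in \eqref{codim}.

For $m<p$ both dimensions are multiplied by $d$, and Lemma \ref{small} gives the
strict inequality required. For $m=p$, the subalgebra $\fl_p$ is defined by $Q=0$,
and $Q$ now has purely imaginary diagonal entries. The codimension of $\fl_p$ is
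\begin{align*}
N=d\binom p2+(d-1)\,p=\frac d2\,p^2+\Bigl(\frac d2-1\Bigr)p.
\end{align*}
By \eqref{stab} and the first inequality in \eqref{np}, the dimension of
$(\fl_p+\fk_{X'})/\fl_p$ is
\begin{align*}
d\,n_p(X')+(d-1)\,u&\le\frac d4\Bigl(\sum_is_i^2+2u^2\Bigr)+\Bigl(\frac d2-1\Bigr)u
\le\frac d4\,p\,\sigma_X+\Bigl(\frac d2-1\Bigr)u.
\end{align*}
Condition (E1) implies $u+v\le p$, so this bound and the one for $Y'$ add up to at
most $N$. Equality throughout would force $s_1=\sigma_X$, $t_1=\sigma_Y$ and
$s_1+t_1=2p$, which we have excluded.

Suppose now that $\max\bs=\max\bt=p$. As $m_{X,Y}$ depends only on the $K$-orbits
of $X$ and $Y$, we may take $\D_X$ and $\D_Y$ to be positive multiples of $I$. Let
$k=\diag[V,I]$, where $V=\diag[e^{i\theta_1},\dots,e^{i\theta_p}]$ and
$0<\theta_1<\dots<\theta_p<\pi$. If the element with block $C$ commutes with $X$ and
$k\cdot Y$, then $C$ and $VC$ are Hermitian by \eqref{comm}. Hence
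$e^{i\theta_j}C_{jl}=C_{jl}e^{-i\theta_l}$. If $C_{jl}\ne0$, then $e^{i\theta_j}$
and $e^{-i\theta_l}$ have the same real part, so $j=l$. But $C_{jj}$ is real and
$e^{i\theta_j}\ne e^{-i\theta_j}$. Thus $C=0$, and $k$ is not critical.
\end{proof}

\section{Conclusion}

An element $k$ can be critical only if the blocks of $X$ and $k\cdot Y$ can be made
simultaneously block diagonal or simultaneously symmetric. For eligible pairs, one
quadratic inequality disposes of each possibility. In particular, the exceptions in
rank $4$ need not be guessed, since Lemma \ref{large} produces them. Together with
Theorem A, Section \ref{suff} also shows that the sufficient condition of
Proposition \ref{count} is necessary.

\end{document}
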